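# Level set flows by nonlinear functions of curvature beyond nonnegative sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Jiménez-Sevilla and Macià proved a comparison principle for level set flows by general functions of curvature on manifolds of nonnegative sectional curvature. We replace their hypothesis by weighted curvature conditions. This gives comparison, existence and uniqueness for every homogeneous monotone function of the principal curvatures, including all powers of the Gauss curvature, on every Cartan–Hadamard manifold. On an arbitrary closed manifold, we prove that uniqueness holds for every speed in their class after a generic shift of the curvatures. We also determine exactly which rotationally symmetric Cartan–Hadamard manifolds admit comparison for all functions of the principal curvatures, and exactly which flows by $(\sigma_k/\sigma_l)^p$ are well posed on all closed manifolds.

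## 1. Introduction

Let $(M,g)$ be a connected smooth Riemannian manifold without boundary, of dimension $n\ge2$. An *element* is a triple $j=(x,\nu,A)$, where $\nu\in T_xM$ is a unit vector and $A$ is a quadratic form on $\nu^\perp$. Equivalently, it is the 2-jet of a cooriented hypersurface. A *speed* is a continuous function $G(x,\nu,A)$ that is nondecreasing in $A$. Where $\nabla\varphi\ne0$, put
$$j\varphi=\Big(x,\frac{\nabla\varphi}{|\nabla\varphi|},\frac{\nabla^2\varphi|_{\nabla\varphi^\perp}}{|\nabla\varphi|}\Big),\qquad \mathcal G[\varphi]=|\nabla\varphi|\,G(j\varphi),$$
and put $\mathcal G[\varphi]=0$ elsewhere. We study viscosity solutions of
$$u_t=\mathcal G[u].\tag{1}$$

A speed is called:

- *parallel* if it is invariant under parallel transport;
- *isotropic* if it is a function of the eigenvalues $\kappa_i$ of $A$ alone;
- *homogeneous* if it is isotropic and, for some $p>0$, $G(\lambda A)=\lambda^pG(A)$ for all $\lambda>0$.

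The operators in [AJM] are $F=-\mathcal G$ with $G$ parallel. Isotropic speeds are parallel, and the converse holds when the holonomy contains $SO(n)$. We write $H=\sum\kappa_i$, and $\det_+=\prod(\kappa_i)_+$ for the positive Gauss curvature.

We say that *comparison holds* if the following is true for all $T>0$ and all relatively compact open $\Omega\subset M$. Let $u$ be upper and $v$ lower semicontinuous on $[0,T)\times\overline\Omega$, with $u$ a subsolution and $v$ a supersolution in $(0,T)\times\Omega$. If $u\le v$ on the parabolic boundary, then $u\le v$. On a closed manifold one may take $\Omega=M$. By exhaustion, this also gives comparison on noncompact $M$ when $\limsup(u-v)\le0$ at infinity.

### Known results

In $\mathbb R^n$ the theory is due to Evans–Spruck [ES] and Chen–Giga–Goto [CGG], and for speeds of arbitrary growth to Goto [Go] and Ishii–Souganidis [IS]. Mean curvature flow on manifolds was treated by Ilmanen [Il]; see also Hershkovits–White [HW].

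For general speeds on manifolds, the best results I know are Theorems 4.1 and 4.3 of [AJM]. They give comparison for parallel $G$ in two cases:

1. $\sec\ge0$;
2. $F(\zeta,X-\delta I)-F(\zeta,X)\to0$ as $\delta\to0$, uniformly in $(\zeta,X)$.

By scaling $\zeta$, the second hypothesis is equivalent to $G(A+\delta I)-G(A)\le C\delta$. It therefore excludes superlinear speeds. The same two alternatives appear in the later work [Zh]. For elliptic problems on homogeneous spaces, comparison has been obtained using the group action [HL, Lu].

### New results

For a smooth function $h>0$ and orthonormal vectors $e,\nu$, let
$$\sec_h(e,\nu)=\sec(e,\nu)+\frac{\nabla^2h(e,e)}{h}.$$
This is Wylie's weighted sectional curvature [Wy].

**Theorem 1.** *Comparison holds in each of the following cases.*

**(a)** *$G$ is homogeneous, and either $\sec_h\ge0$ for some $h$, or $M$ carries a smooth function with positive definite Hessian. In particular, $M$ may be any Cartan–Hadamard manifold.*

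**(b)** *$G$ is isotropic, and for some $h$ and all orthonormal $e,\nu$,*
$$\sec_h(e,\nu)\ge\frac14\Big(\frac{dh(\nu)}{h}\Big)^2.\tag{2}$$

**(c)** *$M$ is arbitrary, $G$ is parallel, and for every $\varepsilon>0$ there are $\delta_0>0$ and an Osgood modulus $\omega$ such that*
$$G(x,\nu,A+\delta I)\le G(x,\nu,A)+\varepsilon|G(x,\nu,A)|+\omega(\delta)\qquad(0<\delta\le\delta_0).$$

**(d)** *$G$ is parallel and $\sec\ge0$, or $G$ is invariant under a transitive Lie group of isometries. The latter includes every parallel speed on a symmetric space.*

An *Osgood modulus* is a continuous nondecreasing $\omega:(0,\infty)\to(0,\infty)$ with $\int_0^1dr/\omega=\infty$.

Parts (c) and (d) contain both comparison theorems of [AJM]. The main new cases are (a)–(c). For example, (c) covers $|H|^{p-1}H$ for every $p\ge1$, and $e^H$, on every manifold. Existence follows from Proposition 2.3.

The next result needs no curvature hypothesis and no modulus of continuity.

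**Theorem 2.** *Let $M$ be any closed manifold and $G$ any parallel speed. Put $G_c(x,\nu,A)=G(x,\nu,A+cI)$. For all but countably many $c\in\mathbb R$, every subsolution $u$ and supersolution $v$ for $G_c$ with $u(0,\cdot)\le v(0,\cdot)$ satisfy $u\le v$ almost everywhere. For these $c$, continuous solutions are unique for all initial data.*

The remaining results concern sharpness.

**Theorem 3.** *Let $M=\mathbb R^n$ have a smooth metric $dr^2+J(r)^2g_{S^{n-1}}$ with $J''\ge0$. The following are equivalent:*

1. *comparison holds for every isotropic speed;*
2. *$\log J$ is concave;*
3. *some $h$ satisfies (2).*

*The constant $1/4$ in Theorem 1(b) cannot be lowered.*

Let $\sigma_k$ be the elementary symmetric functions of $\kappa_1,\dots,\kappa_{n-1}$, and let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$.

**Theorem 4.** *Let $0\le l<k\le n-1$ and $p>0$. Let $G=(\sigma_k/\sigma_l)^p$ on $\Gamma_k$ and $G=0$ elsewhere.*

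1. *If $l=k-1$ and $p\ge1$, comparison holds on every Riemannian manifold.*
2. *In all other cases, every closed $n$-manifold has a metric and a smooth initial datum for which (1) has no continuous solution on any time interval. In particular, comparison fails. On the torus, the metric can be arbitrarily $C^\infty$-close to a flat one.*

For $n\ge3$, part 2 includes $\det_+$. So Corollary 5.8 of [AJM], which asserts well-posedness of this flow on every compact manifold, is false as stated. The argument there covers only $\sec\ge0$.

**Theorem 5.**

1. *If $n\ge3$ and $p>0$, comparison for $(\det_+)^p$ fails on every closed manifold of negative sectional curvature, although it holds on the universal cover.*
2. *There are a metric on $T^n$, an isotropic speed and a smooth initial datum with two distinct continuous solutions.*

Theorems 1 and 2 follow from one criterion, Theorem 3.1. Its proof compares level sets at two slightly different times, which absorbs any error that is small *relative to the speed*. This allows us to measure distance in an auxiliary metric. For mean curvature flow, conformally changed distances appear in Ilmanen's localized avoidance principle; see [CCMS, Appendix C].

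## 2. Viscosity solutions

We use the definition of [IS, AJM], with test functions defined locally.

A function $f\in C^2[0,\infty)$ is *flat at $x_0$* if $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $f'(r)G(x,\nu,\pm2I/r)\to0$ as $r\to0$, uniformly in $\nu$ and in $x$ near $x_0$. Such functions exist by the construction in [AJM, Proposition 2.5].

A $C^2$ function $\varphi$ is *admissible* if, near each point $(t_0,x_0)$ where $\nabla\varphi=0$,
$$|\varphi(t,x)-\varphi(t_0,x_0)-\varphi_t(t_0,x_0)(t-t_0)|\le f(d(x,x_0))+o(|t-t_0|)$$
for some flat $f$.

An upper semicontinuous $u$ is a *subsolution* if $\varphi_t\le\mathcal G[\varphi]$ at every local maximum of $u-\varphi$, for every admissible $\varphi$. Supersolutions are defined symmetrically. Both admissibility and these inequalities are preserved when $\varphi$ is composed with a smooth function of positive derivative.

For a subset $P$ of spacetime, $P_s$ denotes its slice at time $s$.

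**Lemma 2.1.** *Let $u$ be a subsolution in an open set, and let $P=\{u\ge a\}$.*

1. *If $\varphi\in C^2$, $\varphi|_P$ has a local minimum at $z$, and $\nabla\varphi(z)\neq0$, then $\varphi_t\le\mathcal G[\varphi]$ at $z$.*
2. *If $(s,x)\in P$, then $\operatorname{dist}(x,P_{s'})\to0$ as $s'\uparrow s$.*

*The same holds for $Q=\{v\le b\}$ when $v$ is a supersolution, with "maximum" and "$\ge$" in part 1.*

*Proof.* Let $N$ be compact with $P\cap N\ne\emptyset$, and let $\varphi$ be admissible near $N$. Suppose all minimum points of $\varphi|_{P\cap N}$ are interior to $N$. We claim that $\varphi_t\le\mathcal G[\varphi]$ along a sequence converging to one of these points.

Put $\theta_i(r)=(1-e^{-i(r-a)})/i$. Let $\theta_i(u)-\varphi$ attain its maximum $c_i$ over $N$ at $z_i$. Then $c_i\ge-\min_{P\cap N}\varphi$. It follows that $\varphi(z_i)\le\min_{P\cap N}\varphi+1/i$. It also follows that $\theta_i(u(z_i))$ is bounded below, so $\liminf u(z_i)\ge a$. Hence a subsequence of $z_i$ converges to a minimum point of $\varphi|_{P\cap N}$. Testing $u$ at $z_i$ with $\theta_i^{-1}(\varphi+c_i)$ proves the claim.

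For part 1, add a quartic term to make the minimum strict, and apply the claim on a small ball.

For part 2, take a small closed ball $B=\overline B(x,r)$ and a function $f$ flat at $x$. Put $\psi=f(d(\cdot,x))$. Small spheres of radius $d$ have principal curvatures in $[0,2/d]$, so $\mathcal G[\psi]<C$ on $B$ for some $C>0$. Suppose $0<s-s'<f(r)/C$ and $P_{s'}\cap B=\emptyset$. Take $\varphi=\psi+C(t-s)$ and $N=[s',s+\sigma]\times B$, with $\sigma>0$ small. Then $\varphi(s,x)=0$, while $\varphi>0$ on $P\cap\partial N$. The claim now contradicts $\varphi_t=C>\mathcal G[\varphi]$.

For $Q$, apply the above to $-v$ and the speed $-G(x,-\nu,-A)$. ∎

**Lemma 2.2.** *Let $\rho$ be $C^1$ in spacetime and $C^2$ in $x$. Suppose that $\nabla\rho\ne0$ and $\rho_t\le\mathcal G[\rho]$ at $z$. If $u\ge u(z)$ on $\{\rho\ge\rho(z)\}$ near $z$, then $u$ satisfies the subsolution condition at $z$. The symmetric statement holds for supersolutions.*

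*Proof.* A test function $\varphi$ has a local minimum on $\{\rho\ge\rho(z)\}$ at $z$. Hence $d\varphi=\lambda\,d\rho$ in spacetime for some $\lambda\ge0$, and $\nabla^2\varphi\ge\lambda\nabla^2\rho$ on $\nabla\rho^\perp$. Therefore $\varphi_t=\lambda\rho_t\le\lambda\mathcal G[\rho]\le\mathcal G[\varphi]$. ∎

**Proposition 2.3.** *Let $M$ be closed or Cartan–Hadamard, and suppose comparison holds for a parallel speed $G$. Let $u_0$ be continuous and constant outside a compact set. Then (1) has a unique continuous solution on $[0,\infty)\times M$ with datum $u_0$ that is constant outside a compact set on each bounded time interval.*

*Proof.* Uniqueness follows from comparison. For existence we use Perron's method [AJM, Proposition 5.2 and Theorem 5.3], which consists of two statements.

- The upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution, and dually for supersolutions.
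- If a subsolution and a supersolution both attain $u_0$ continuously, and comparison holds between them, then a continuous solution lies between them.

Let $L=\operatorname{osc}u_0$. Given $x_0$ and $\eta>0$, choose a small ball $B(x_0,r)$ on which $|u_0-u_0(x_0)|\le\eta$. Let $\beta$ be smooth and nondecreasing, zero near $0$ and equal to $L$ on $[r,\infty)$. For large $C$, the functions
$$u_0(x_0)\pm\big(\eta+\beta(d(x,x_0))+Ct\big)$$
are a supersolution above $u_0$ and a subsolution below $u_0$. Their envelopes over $x_0$ and $\eta$ are the required barriers.

In the Cartan–Hadamard case, suppose $u_0=c$ outside $B(o,R)$. Add to these families the functions $c\pm L\theta(d(x,o)-C_0t)$. Here $\theta$ decreases smoothly from $1$ to $0$ on $[R,R+1]$, and $C_0=\sup|G(x,\nu,0)|$, which is finite because $G$ is parallel. These are a supersolution and a subsolution since $\nabla^2d(\cdot,o)\ge0$. They force the solution to equal $c$ far away. ∎

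## 3. The comparison criterion

Let $\gamma:[0,r]\to M$ be a short unit speed geodesic from $y$ to $x$. For $\xi\perp\dot\gamma(0)$ and $\xi'\perp\dot\gamma(r)$, let $\mathcal H(\xi,\xi')$ be the Hessian of $d$ at $(y,x)$, evaluated as a quadratic form on the vector $(\xi,\xi')$.

We call $j=(y,\dot\gamma(0),A)$ and $j'=(x,\dot\gamma(r),A')$ an *$r$-pair* if
$$A'(\xi')-A(\xi)\le\mathcal H(\xi,\xi')\quad\text{for all }\xi,\xi'.$$
By the second variation formula, every normal field $V$ along $\gamma$ then satisfies
$$A'(V(r))-A(V(0))\le\int_0^r\big(|\dot V|^2-\langle R(V,\dot\gamma)\dot\gamma,V\rangle\big).\tag{3}$$

**Condition (O).** For every compact $K\subset M$ and $\varepsilon\in(0,1)$, there are $r_0>0$ and an Osgood modulus $\omega$ such that
$$G(j')\le G(j)+\varepsilon|G(j)|+\omega(r)\tag{4}$$
for all $r$-pairs with $r\le r_0$ and $y\in K$.

The 2-jets of hypersurfaces, and their order, do not depend on the metric. So in any other metric $\tilde g$, the same operator $\mathcal G$ is represented by a unique speed $\tilde G$.

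**Theorem 3.1.** *If $\tilde G$ satisfies (O) for some metric $\tilde g$, then comparison holds.*

*More generally, let $G^-,G^0,G^+$ be speeds. Suppose (O) holds, with common $r_0$ and $\omega$, when the speeds on the left and right of (4) are $(G^-,G^0)$, and also when they are $(G^0,G^+)$. Then comparison holds between subsolutions for $G^-$ and supersolutions for $G^+$.*

*Proof.* We use the equations only through the conclusions of Lemma 2.1, which do not depend on the metric. So we may assume $\tilde g=g$ and prove the second statement.

**Step 1: setup.** Suppose $u(t_0,x_0)>a>b>v(t_0,x_0)$. The closed sets $P=\{u\ge a\}$ and $Q=\{v\le b\}$ do not meet on the parabolic boundary. By compactness there is $\tau>0$ with the following property:

> (∗) If $(s,x)\in P$, $(t,y)\in Q$, $s,t\le t_0$, $|s-t|\le\tau$ and $d(x,y)\le\tau$, then neither point lies on the parabolic boundary.

Choose $\varepsilon<1/4$ with $4\varepsilon t_0\le\tau$. Take $r_0\le\tau$ and $\omega$ from (O) for a compact neighborhood of $\overline\Omega$. Decrease $r_0$ so that all geodesics below are short and stay in this neighborhood. Replacing $\omega$ by $r^{-1}\int_r^{2r}\omega$, we may assume $\omega\in C^1$.

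**Step 2: a two-point inequality.** Let $\Psi\in C^2$. Suppose $d(x,y)-\Psi(s,t)$ has a local minimum on $P\times Q$, at points off the parabolic boundary with $0<r=d(x,y)\le r_0$. We claim that
$$-\Psi_s\le\Psi_t+3\varepsilon|\Psi_t|+3\omega(r).\tag{5}$$

We use the theorem on sums [CIL, Theorem 3.2] for the zero functions on the locally compact sets $P$ and $Q$. It says that at a local minimum of a $C^2$ function $\Phi$ on $P\times Q$, and for each $\eta>0$, there are limiting relative superjets $(D_i\Phi,Z_i)$, $i=1,2$, with $\operatorname{diag}(Z_1,Z_2)\le D^2\Phi+\eta I$.

Apply this in normal coordinates at $x$ and $y$, and restrict to spatial directions normal to the geodesic $\gamma$ from $y$ to $x$. Put $X_\eta=Z_1-\eta I$ and $Y_\eta=-Z_2+\eta I$. Lemma 2.1(1) and continuity give
$$-\Psi_s\le G^-(X_\eta+\eta I),\qquad \Psi_t\ge G^+(Y_\eta-\eta I),\qquad X_\eta(\xi')-Y_\eta(\xi)\le\mathcal H(\xi,\xi').\tag{6}$$
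Here base points and the normals $\dot\gamma$ are omitted.

These forms may be unbounded as $\eta\to0$, so we pass through the midpoint of $\gamma$. Let $\mathcal H_1(\xi,\zeta)$ and $\mathcal H_2(\zeta,\xi')$ be the Hessians for the two halves of $\gamma$. The triangle inequality is an equality at the midpoint, so
$$\mathcal H(\xi,\xi')\le\mathcal H_1(\xi,\zeta)+\mathcal H_2(\zeta,\xi').$$
Define
$$B_\eta(\zeta)=\inf_\xi\,[Y_\eta(\xi)+\mathcal H_1(\xi,\zeta)].$$
By (6), for all $\zeta$ and $\xi'$,
$$X_\eta(\xi')-\mathcal H_2(\zeta,\xi')\le B_\eta(\zeta)\le\mathcal H_1(0,\zeta).$$
Taking $\xi'=0$ shows that the $B_\eta$ are bounded quadratic forms. Along a subsequence $B_\eta\to B$, where $-\mathcal H_2(\cdot,0)\le B\le\mathcal H_1(0,\cdot)$. For $\delta>0$, the following are therefore finite quadratic forms:
$$Y^\delta(\xi)=\sup_\zeta\,[(B-\delta I)(\zeta)-\mathcal H_1(\xi,\zeta)],\qquad X^\delta(\xi')=\inf_\zeta\,[(B+\delta I)(\zeta)+\mathcal H_2(\zeta,\xi')].$$

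For small $\eta$ in the subsequence, $B-\delta I\le B_\eta\le B+\delta I$. Hence $Y^\delta\le Y_\eta$ and $X_\eta\le X^\delta$. Using monotonicity in (6) and letting $\eta\to0$, we get
$$-\Psi_s\le G^-(X^\delta),\qquad G^+(Y^\delta)\le\Psi_t.$$

By construction, $(Y^\delta,B-\delta I)$ and $(B+\delta I,X^\delta)$ are $r/2$-pairs. The function $\Lambda(c)=c+\varepsilon|c|+\omega(r)$ is increasing, so (4) gives
$$G^0(B-\delta I)\le\Lambda(\Psi_t),\qquad-\Psi_s\le\Lambda\big(G^0(B+\delta I)\big).$$
Letting $\delta\to0$ gives $-\Psi_s\le\Lambda(\Lambda(\Psi_t))$, which implies (5).

**Step 3: a first contact in two times.** Define backward cones
$$C(s_1,t_1)=\{(s,t)\in[0,\infty)^2:\ \ell_+\ge0,\ \ell_-\ge0\},$$
where
$$\ell_\pm=4\varepsilon(s_1-s)\pm\big((t_1-t)-(s_1-s)\big).$$
Each cone contains the cones of all its points. On $C(t_0,t_0)$ we have $s,t\le t_0$ and $|s-t|\le\tau$.

The set of $(s,t)\in C(t_0,t_0)$ with $P_s\cap Q_t\ne\emptyset$ is compact and nonempty. Choose a point $(s_*,t_*)$ of it with $s_*$ minimal, and choose $x_*\in P_{s_*}\cap Q_{t_*}$. By (∗), $s_*,t_*>0$ and $x_*\in\Omega$.

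For small $\sigma>0$, put $(s_1,t_1)=(s_*-\sigma,t_*-\sigma)$. By minimality of $s_*$, the distance $d(x,y)$ is bounded away from zero on the compact set
$$\mathcal S=\{(s,x,t,y)\in P\times Q:\ (s,t)\in C(s_1,t_1),\ d(x,y)\le r_0\}.$$

**Step 4: a bound independent of $\sigma$.** For $\lambda>0$, let
$$W(r)=\int_r^{r_0}\frac{d\rho}{\omega(\rho)},\qquad\psi=4s+\lambda(\ell_+^{-1}+\ell_-^{-1}).$$
We claim that $W(d)\le\psi$ on $\mathcal S\cap\{\ell_\pm>0\}$.

If not, $W(d)-\psi$ attains a positive maximum $\mu$ there. At that point $d<r_0$, and (∗) applies. Put $\Psi=W^{-1}(\psi+\mu)$. Then $d-\Psi$ has a local minimum, equal to zero, on $P\times Q$. At that point $D\Psi=-\omega(d)D\psi$, so (5) gives
$$\psi_s+\psi_t\le3\varepsilon|\psi_t|+3.$$
On the other hand,
$$\psi_s+\psi_t=4+4\varepsilon\lambda(\ell_+^{-2}+\ell_-^{-2}),\qquad|\psi_t|\le\lambda(\ell_+^{-2}+\ell_-^{-2}).$$
This contradiction proves the claim.

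Apply the claim at the times $(s_*-2\sigma,t_*-2\sigma)$, where $\ell_\pm=4\varepsilon\sigma$, and let $\lambda\to0$. We obtain
$$\operatorname{dist}(P_{s_*-2\sigma},Q_{t_*-2\sigma})\ge W^{-1}(4t_0)>0,$$
where we used the Osgood condition $W(0+)=\infty$. By Lemma 2.1(2) at $x_*$, the left side tends to zero as $\sigma\to0$. This is a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

### Part (c) and nonnegative curvature

Suppose $\sec\ge-k_0$ near $K$, with $k_0\ge0$. Taking $V$ parallel in (3) gives, after parallel transport,
$$A'\le A+k_0rI.\tag{7}$$
So the hypothesis of (c) implies (O). If $k_0=0$, then $G(j')\le G(j)$ for every parallel speed, and (O) again holds.

### Parts (a) and (b)

Take $\tilde g=h^{-2}g$, so that $\tilde G=G/h$. The following computation is a form of Wylie's weighted second variation formula [Wy].

Consider an $r$-pair for $\tilde g$ along $\gamma$. Write $\dot\gamma=h\nu$, so that $\nu$ is a $g$-unit vector, and put $q=dh(\nu)=\dot h/h$. Let $E=he$ be a $\tilde g$-parallel unit normal field. The resulting map $e(0)\mapsto e(r)$ is a linear $g$-isometry between the normal hyperplanes.

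The geodesic equation reads $\nabla_{\dot\gamma}\nu=-\nabla h+q\nu$. Hence
$$\dot q=h\nabla^2h(\nu,\nu)-|\nabla h|^2+q^2.$$
The formula for curvature under a conformal change gives
$$\widetilde{\sec}(E,\dot\gamma)=h^2\sec(e,\nu)+h\nabla^2h(e,e)+h\nabla^2h(\nu,\nu)-|\nabla h|^2=h^2\sec_h(e,\nu)+\dot q-q^2.$$

At either endpoint, let $\kappa$ be the $g$-second fundamental form of the element, evaluated on $e$. Its $\tilde g$-second fundamental form on $E$ is then $h\kappa-q$. Apply (3) in the metric $\tilde g$ with $V=aE$, where $a$ is a function along $\gamma$:
$$\big[a^2(h\kappa-q)\big]_0^r\le\int_0^r\Big(\dot a^2-a^2\big(h^2\sec_h+\dot q-q^2\big)\Big).$$
Add the identity $[a^2q]_0^r=\int_0^r(2a\dot aq+a^2\dot q)$ and put $b=ah$. Since $\dot a+aq=\dot b/h$, we obtain
$$\Big[\frac{b^2\kappa}{h}\Big]_0^r\le\int_0^r\Big(\frac{\dot b^2}{h^2}-b^2\sec_h(e,\nu)\Big).\tag{8}$$

For (b), take $b=h^{1/2}$. The integrand is $h\big(q^2/(4h^2)-\sec_h\big)\le0$. By the min-max principle, the ordered $g$-principal curvatures satisfy $\kappa_i'\le\kappa_i$. Therefore
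$$\tilde G(j')\le\frac{h(y)}{h(x)}\,\tilde G(j).$$

For (a) with $\sec_h\ge0$, take $b=1$. Then $\kappa_i'\le(h(x)/h(y))\kappa_i$, and homogeneity gives
$$\tilde G(j')\le\Big(\frac{h(x)}{h(y)}\Big)^{p-1}\tilde G(j).$$

In both cases, on compact sets,
$$\tilde G(j')\le\tilde G(j)+Cr|\tilde G(j)|.\tag{9}$$
So (O) holds with $r_0\le\varepsilon/C$.

Finally, suppose $\nabla^2\psi>0$. For $h=e^{\lambda\psi}$ with $\lambda>0$ we have $\nabla^2h/h\ge\lambda\nabla^2\psi$. For large $\lambda$, therefore, $\sec_h\ge0$ on a neighborhood of $\overline\Omega$, which is all that is needed. On a Cartan–Hadamard manifold take $\psi=d(\cdot,o)^2$.

### Transitive groups

We express the group convolution idea of [HL, Lu] as a choice of metric. Let $Z_1,\dots,Z_N$ be the Killing fields given by a basis of the Lie algebra. Define a Riemannian metric by
$$|w|_{\tilde g}=\min\Big\{|c|:\ w=\sum c_iZ_i\Big\}.$$
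In the rest of this argument, distances, Hessians and elements refer to $\tilde g$.

Given an $r$-pair, write $\dot\gamma=\sum c_i(\tau)Z_i$ with $|c|=1$. The time-$r$ flow $\phi$ of this time-dependent field belongs to the group. It maps $y$ to $x$, and $d(y',\phi y')\le r$ for every $y'$. So the function $y'\mapsto d(y',\phi y')$ has a maximum at $y$.

Choose $\chi$ with $j\chi=j$ and $\nabla\chi(y)=\dot\gamma(0)$, and put $\chi'=\chi\circ\phi^{-1}$. The first derivative test gives $\nabla\chi'(x)=\dot\gamma(r)$. The second derivative test along the level set of $\chi$ gives
$$\mathcal H(\xi,d\phi\,\xi)+A(\xi)\le\nabla^2\chi'(d\phi\,\xi).$$
Hence $A'\le\nabla^2\chi'$ on $\dot\gamma(r)^\perp$. By invariance,
$$\tilde G(j')\le\mathcal G[\chi'](x)=\mathcal G[\chi](y)=\tilde G(j),$$
and (O) holds.

On a symmetric space, the pullback of a parallel speed by a transvection is parallel and agrees with the original speed over the axis. The two are therefore equal. Transvections generate a transitive group, so Theorem 1 is proved. ∎

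**Remarks.**

1. Near any point of any manifold, (2) holds with $h=1+\lambda d^2$ and $\lambda$ large. So comparison for isotropic speeds always holds locally.
2. Condition (2) also holds on some closed manifolds whose curvature takes negative values. Take a metric on $S^n$ with $\sec>0$ except at one point $o$, where the curvature vanishes. Let $\nabla^2\psi(o)>0$. Then $h=1+\eta\psi$ satisfies (2) strictly for small $\eta>0$, and this persists for all $C^2$-nearby metrics.
3. Estimate (9) also gives (O) for $a(x,\nu)G+b(x,\nu)$, where $a>0$ and $b$ are locally Lipschitz. So parts (a), (b) and (d) allow such coefficients.

### Proof of Theorem 2

Let $c<c'$. By (7), Theorem 3.1 applies to the three speeds $G_c$, $G_{(c+c')/2}$, $G_{c'}$. Hence a subsolution for $G_c$ stays below a supersolution for $G_{c'}$ if it does so initially.

Fix $w\in C(M)$ and $T>0$. Let $N_{w,T}$ be the set of $c$ for which $G_c$ has a subsolution $u_c$ and a supersolution $v_c$ on $[0,T)\times M$ such that $u_c(0,\cdot)\le w\le v_c(0,\cdot)$ and the set
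$$S_c=\{(t,x,\lambda):\ v_c(t,x)<\lambda<u_c(t,x)\}$$
has positive measure. For $c<c'$ we have $u_c\le v_{c'}$, so the sets $S_c$ are pairwise disjoint. Thus $N_{w,T}$ is countable. Let $N$ be the union of these sets over rational $T$ and over $w$ in a countable dense set $\mathcal D\subset C(M)$.

Suppose the conclusion fails for some $c,u,v$. For some $\delta>0$ and some rational $T$, we have $u-\delta>v+\delta$ on a subset of $[0,T)\times M$ of positive measure. Insert a continuous function between the semicontinuous functions $u(0,\cdot)\le v(0,\cdot)$, and approximate it within $\delta$ by $w\in\mathcal D$. The pair $u-\delta$, $v+\delta$ shows that $c\in N$. ∎

## 5. Proof of Theorem 3

The implication 3 ⇒ 1 is Theorem 1(b).

**1 ⇒ 2.** The sphere of radius $r$ has principal curvatures $\kappa(r)=J'/J$. Suppose $\kappa'(r_0)>0$, and take
$$G=\big(H-(n-1)\kappa(r_0)\big)_+^{1/2}.$$
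For small $a,T>0$, we have $G\ge2\sqrt{as}$ on the sphere of radius $r_0+s$ whenever $0\le s\le aT^2$. Put $R(t)=r_0+a(T-t)^2$.

By Lemma 2.2, $u=\mathbf 1_{\{r\ge R(t)\}}$ is a subsolution and $v=\mathbf 1_{\{r>r_0\}}$ is a supersolution for $0<t<2T$. We have $u\le v$ initially and for large $r$. But $u>v$ at $t=T$, $r=r_0$, so comparison fails.

**2 ⇒ 3.** Condition (2) says that
$$\mathcal E(h):=h\sec(e,\nu)+\nabla^2h(e,e)-\frac{dh(\nu)^2}{4h}\ge0.$$
Put $\alpha=dr(e)^2$ and $\beta=dr(\nu)^2$, so that $\alpha+\beta\le1$. Then
$$J^2\sec(e,\nu)=-(\alpha+\beta)JJ''+(1-\alpha-\beta)(1-J'^2),\qquad\nabla^2(J^2)(e,e)=2J'^2+2\alpha JJ''.$$
For $r>0$ this gives
$$\mathcal E(J^2)=\alpha(JJ''+2J'^2)+\beta(J'^2-JJ'')+(1-\alpha-\beta)(1+J'^2).\tag{10}$$
This is nonnegative when $\log J$ is concave. It is at least $1/2$ on a small punctured ball about the origin.

The smooth function $J^2$ vanishes at the origin, so we modify it. Let $\chi\ge0$ be a cutoff supported in that ball and equal to $1$ near the origin. Put $h=J^2+\eta\chi$. The first two terms of $\mathcal E$ change by $O(\eta)$. The last term improves near the origin, where $\chi=1$, and changes by $O(\eta)$ on the rest of the ball. So $h$ satisfies (2) for small $\eta>0$.

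**The constant.** Replace $1/4$ by $\lambda\in[0,1/4)$. The coefficient of $\beta$ in (10) becomes $J'^2(1-4\lambda+y')$, where $y=J/J'$.

Choose $y>0$ on $(0,\infty)$ with $y=r$ near $0$, with $4\lambda-1\le y'\le1$ everywhere, and with $y'<0$ somewhere. Let $J$ solve $J'/J=1/y$ with $J=r$ near $0$. Then $J$ is convex and $\log J$ is not concave. The weakened condition holds by the argument above, but comparison fails for some isotropic speed. ∎

## 6. Proof of Theorem 4

We use the following standard facts about $\Gamma_k$; see [Li, Chapter XV]. The cone is preserved by increasing any entry, and each of its points has at least $k$ positive entries. On $\Gamma_k$, the quotient $\sigma_k/\sigma_l$ is increasing in each entry and tends to zero at the boundary. Thus $G$ is a nonnegative homogeneous speed.

**Part 1.** Let $f=\sigma_k/\sigma_{k-1}$, extended by zero. On $\Gamma_k$, with $\sigma_{-1}=0$,
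$$\sum_i\partial_if=(n-k)-(n-k+1)\frac{\sigma_k\sigma_{k-2}}{\sigma_{k-1}^2}\le n-k.$$
For $p\ge1$ and $\delta\le1$, it follows that $G(A+\delta I)-G(A)\le C\delta(1+G(A))$. Theorem 1(c) applies.

**Part 2.** Assume that $l\le k-2$ or $p<1$.

*The metric.* The torus $T^{n-k}$ embeds in $\mathbb R^{n-k+1}$ as a hypersurface. So every $n$-manifold contains an open set $\{x\in\mathbb R^k:|x|<2\}\times T^{n-k}$. Choose a metric that equals
$$|dx|^2+e^{2\phi(x)}|d\vartheta|^2$$
for $|x|\le1$. Here $\phi$ is radial and radially nondecreasing, equals $\eta|x|^2/2$ for $|x|\le1/4$, and is constant for $|x|\ge1/2$. Any $\eta>0$ will do. On $T^k\times T^{n-k}$ this formula defines a global metric, and scaling $\phi$ makes it as close to flat as we wish.

Consider a level set of a function of $x$ alone, with normal $\nu$. Its principal curvatures are its $k-1$ Euclidean principal curvatures, together with $\langle\nabla\phi,\nu\rangle$ repeated $n-k$ times. Therefore
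$$G=0\quad\text{on such a level set wherever }\langle\nabla\phi,\nu\rangle\le0.\tag{11}$$

Write $x=(x',x_k)$. Let $u_0:M\to[0,1]$ be smooth with zero set $\{x'=0,\ 0\le x_k\le1/2\}\times T^{n-k}$. Suppose that $u$ is a continuous solution on $[0,T)\times M$ with this datum.

*Step 1: stationary barriers.* Call $w=\theta\circ\chi$ a *step* if $\chi$ and $\theta$ are smooth, $\theta'\neq0$ exactly on an interval $(c,c')$, and $[c,c']$ consists of regular values of $\chi$. By Sard's theorem and compactness, every interval contains such a $[c,c']$.

All derivatives of a step vanish at its critical points, and $r^N$ is flat for large $N$. So $w(x)+\alpha(t)$ is admissible for every smooth $\alpha$. We have two consequences:

- if $w\le u_0$, then $w\le u$;
- if $u_0\le w$ and $\mathcal G[w]=0$, then $u\le w$.

Indeed, otherwise $w-u-\lambda/(T'-t)$, respectively $u-w-\lambda/(T'-t)$, has a positive maximum for some $T'<T$ and small $\lambda>0$. This contradicts the viscosity inequality, using $G\ge0$ in the first case.

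*Step 2: $u\le0$ on $\{x=0\}$ at all times.* Fix $\sigma\in(0,1/2)$ and $\beta\in(0,1)$. Choose a smooth function $\chi=\chi_1(|x|)\chi_2(x/|x|)$, with both factors in $[0,1]$, such that:

- $\chi$ has compact support in $\{u_0<\beta\}\cap\{0<|x|<1\}$;
- $\chi_1$ is nondecreasing on $[0,1/2]$;
- $\chi=1$ at $x=(0,\sigma)$.

Let $w=\theta\circ\chi$ be a step, with $\theta$ decreasing from $1$ to $\beta$ on an interval inside $(0,1)$. Then $w\ge u_0$ and $\langle\nabla\phi,\nabla w\rangle\le0$. By (11) and Step 1, $u\le\beta$ at $x=(0,\sigma)$. Let $\beta\to0$, and then let $\sigma\to0$ using continuity.

*Step 3: a cusp moves fast.* For $q\in(1,2)$, put
$$\rho=|x'|^q-x_k.$$
Consider a point near $x=0$ with $\rho>0$. Put $s=|x'|$, $y=s^q+\rho\le1$ and $\Lambda=y^{1-2/q}\ge1$. The constants below depend only on $n,p,q,\eta$.

If $s>0$, the Euclidean principal curvatures of the level set of $\rho$ are at least $c_1s^{q-2}\ge c_1\Lambda$. The remaining ones equal
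$$\eta\,\frac{(q-1)s^q+\rho}{|\nabla\rho|}\ge c_1y.$$
If $s=0$, the same bounds hold for the smooth function $\Lambda|x'|^2-x_k$, with $\Lambda$ frozen. This function touches $\rho$ from below at the point.

At the vector with $k-1$ entries $\Lambda$ and $n-k$ entries $y$, we have $\sigma_k\ge\Lambda^{k-1}y$ and $\sigma_l\le C\Lambda^l$. So by monotonicity, these level sets satisfy
$$G\ge c_0\big(\Lambda^{k-1-l}y\big)^p\ge c_0\rho^{\,m}.\tag{12}$$
Here $m=p$ if $l=k-1$, and $m=p(2-2/q)$ if $l\le k-2$. Fix $q$ so close to $1$ that $m<1$.

*Step 4: the contradiction.* Let $\delta>0$ be small. Choose an interval $[c,c']\subset(0,1)$ of regular values of $u_0$, with $c'$ so small that
$$\{u_0<c'\}\subset\{|x|<1,\ |x'|<\delta,\ x_k>-\delta\}.$$
Let $\theta$ increase from $0$ to $c$ on $[c,c']$. The step $\theta\circ u_0$ lies below $u_0$, and hence below $u$. Thus all slices of $Q=\{u\le c/2\}$ lie in $\{u_0<c'\}$. In particular, $\rho<2\delta$ on $Q$.

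Solve $\dot a=-c_0a^m$ with $a(0)=2\delta$. The solution reaches zero at a time $T_\delta$, and $T_\delta<T$ for small $\delta$. We claim that $\rho\le a(t)$ on $Q$ for $t<T_\delta$.

If not, then for small $\lambda>0$ the function $\rho-a(t)-\lambda/(T_\delta-t)$ has a positive maximum on $Q\cap\{t<T_\delta\}$. At that point $t>0$, $\rho>a(t)>0$ and $|x|<2\delta$. Apply Lemma 2.1(1), using the smooth replacement for $\rho$ if $x'=0$. The spatial gradient has norm at least $1$, so (12) gives
$$-\dot a-\frac{\lambda}{(T_\delta-t)^2}\ge c_0\rho^m>c_0a^m=-\dot a.$$
This is a contradiction, and the claim follows.

So for each small $\sigma>0$, we have $u>c/2$ at $x=(0,-\sigma)$ for $t$ just below $T_\delta$. By continuity, $u\ge c/2$ at $t=T_\delta$, $x=0$. This contradicts Step 2.

Thus no continuous solution exists. By Proposition 2.3, comparison fails. ∎

**Remark (the Osgood condition is sharp).** Let $G=\omega(H_+)$, where $\omega$ is continuous, concave, increasing, $C^1$ on $(0,\infty)$, and $\omega(0)=0$. Then comparison holds on all closed manifolds if and only if $\int_0^1dr/\omega=\infty$. Sufficiency follows from Theorem 1(c) and subadditivity of $\omega$. For necessity, repeat the proof above with $k=1$ and $\dot a=-\omega((n-1)\eta a)$.

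## 7. Proof of Theorem 5

**Part 1.** The statement about the universal cover is Theorem 1(a).

Let $\gamma$ be a shortest noncontractible closed geodesic. It is embedded. Put $r=d(\cdot,\gamma)$ and let $e_1=\dot\gamma$. Along a normal geodesic with direction $\nu$, in a parallel orthonormal frame $e_1,\dots,e_{n-1}$, the Jacobi fields tangent to the tubes are
$$V_1=e_1-\tfrac{r^2}{2}R(e_1,\nu)\nu+O(r^3),\qquad V_i=re_i+O(r^3)\quad(i\ge2).$$
The basis $V_1,V_i/r$ is orthonormal up to $O(r^2)$. In this basis the second fundamental form of the tube has entries
$$A_{11}=-r\sec(e_1,\nu)+O(r^2),\qquad A_{1i}=O(r),\qquad A_{ij}=\delta_{ij}/r+O(r).$$
For small $r$ it is positive definite, with determinant $r^{3-n}\big(-\sec(e_1,\nu)+O(r)\big)$. Since $n\ge3$, there are $c,T>0$ such that $G\ge c$ on all tubes of radius $0<r\le cT$.

Put
$$u=\mathbf 1_{\{r\ge c(T-t)\}},\qquad v=\mathbf 1_{M\setminus\gamma}.$$

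By Lemma 2.2, $u$ is a subsolution away from $\{T\}\times\gamma$. At a point of $\{T\}\times\gamma$, a test function $\varphi$ has a local minimum on $\{u=1\}$. This set contains the slice $t=T$, so $\nabla\varphi=0$. It also contains the curves $\sigma\mapsto(T-\sigma,\exp(c\sigma\nu))$ for small $\sigma\ge0$, so $\varphi_t\le0$. Thus $u$ is a subsolution.

If $\varphi$ touches $v$ from below at a point of $\gamma$, then $\varphi_t=0$, $\nabla\varphi\perp\dot\gamma$ and $\nabla^2\varphi(\dot\gamma,\dot\gamma)\le0$. Hence $\mathcal G[\varphi]=0$, and $v$ is a supersolution.

Initially $u\le v$, but $u>v$ on $\gamma$ for $t\ge T$.

**Part 2.** We adapt the mechanism of nonuniqueness for transport equations due to Crandall–Lions [CL], who used an example of Beck.

On $(\mathbb R/4\mathbb Z)\times T^{n-1}$, take a smooth metric $dr^2+e^{2\phi(r)}|d\vartheta|^2$. We require that $\phi'\ge0$ on $[0,1]$, with zero set there the middle-thirds Cantor set, and that $\phi'=0$ on $[1,3]$.

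Choose $\delta_i\downarrow0$ such that $\{r\in[0,1]:(n-1)\phi'\le\delta_i\}$ has measure at most $4^{-i}$. Let $\theta$ be continuous and nondecreasing, zero on $(-\infty,0]$, with $\theta(\delta_i)=2^{-i}$. Put $G=\theta(H)$. The slices have speed $b(r)=\theta((n-1)\phi'(r))$, and $\int_0^1dr/b<\infty$.

Let $\mathfrak c$ be the Cantor function. For $\lambda\in\{0,1\}$ and $r\in[0,1]$, put
$$\tau_\lambda(r)=\int_0^r\frac{ds}{b(s)}+\lambda\,\mathfrak c(r).$$
The Cantor set is null and $b$ vanishes on it, so $b\,d\tau_\lambda=dr$ as measures. Hence $\tau_\lambda^{-1}$ is $C^1$, with derivative $b\circ\tau_\lambda^{-1}$.

Let $u_0(r)$ be smooth, equal to $0$ on $[3,4]\cup[0,1/4]$, strictly increasing on $[1/4,3/4]$, and equal to $1$ on $[3/4,2]$. For $t<\tau_0(1/4)$, define
$$u^\lambda(t,r)=u_0\Big(\tau_\lambda^{-1}\big(\min\{\tau_\lambda(r)+t,\ \tau_\lambda(1)\}\big)\Big)\quad(0\le r\le1),$$
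and $u^\lambda=u_0$ elsewhere.

These functions are continuous, and locally constant near $r=0$ and $r=1$. Outside $[0,1]$ they are smooth and stationary, with $\mathcal G[u^\lambda]=0$.

Through each point with $0<r<1$ there passes a $C^1$ curve $r=R(t)$, with $\dot R=-b(R)$, along which $u^\lambda$ is constant. Since $u^\lambda$ is nondecreasing in $r$ there, Lemma 2.2 with $\rho=r-R(t)$ gives both viscosity inequalities. So $u^0$ and $u^1$ are solutions with datum $u_0$.

They differ at $r=2/3$ for small $t>0$, because $\mathfrak c(r)>\mathfrak c(2/3)$ for $r>2/3$. ∎
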